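# Large-amplitude stability of necrotic multi-layer tumors, and instability at the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Wu proved that the flat equilibrium of the necrotic multi-layer tumor model attracts small periodic $h^{4+\alpha}$ perturbations in two dimensions when the adhesiveness $\gamma$ exceeds a threshold. We prove convergence for Lipschitz initial surfaces of arbitrary amplitude and small slope. The result holds in every dimension, with or without periodicity, down to the sharp threshold and with the sharp decay exponent. Nothing is assumed about the initial necrotic set. In dimension at least three, for concave consumption and a monotone growth law, we also settle the borderline case of the non-periodic problem: the equilibrium is unstable at the threshold.

## 1. Introduction

### 1.1 The model

Let $d\ge1$, $0<\hat\sigma<\bar\sigma$ and $\nu,\gamma>0$. Let $f,g\in C^\infty[\hat\sigma,\bar\sigma]$ satisfy $f>0$, $f'>0$, $g'\ge0$. Put $f_0=f$ and $g_0=g$ on $(\hat\sigma,\bar\sigma]$, and $f_0(\hat\sigma)=0$, $g_0(\hat\sigma)=-\nu$.

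The tumor occupies $0<y<\rho(t,x)$, $x\in\mathbb R^d$. We encode the no-flux condition at $y=0$ by even reflection and write $D_\rho=\{|y|<\rho(x)\}$. The bounded nutrient concentration $\sigma$ and pressure $p$ satisfy

$$
\begin{aligned}
&\Delta\sigma=f_0(\sigma),\quad \hat\sigma\le\sigma\le\bar\sigma,\quad -\Delta p=g_0(\sigma)&&\text{in }D_\rho,\\
&\sigma=\bar\sigma,\quad p=\gamma\kappa(\rho)&&\text{on }\partial D_\rho,\\
&\rho_t=-(-\nabla\rho,1)\cdot\nabla p|_{y=\rho}=:\Phi(\rho),
\end{aligned}\tag{1.1}
$$

where $\kappa(\rho)=-\operatorname{div}\big(\nabla\rho/\sqrt{1+|\nabla\rho|^2}\big)$. The necrotic set is $\{\sigma=\hat\sigma\}$. Wu's model [W1], in its obstacle form, is the case $f(\sigma)=\sigma$, $g(\sigma)=\mu(\sigma-\tilde\sigma)$.

Let $U''=f(U)$, $U(0)=\hat\sigma$, $U'(0)=0$, and define $L>0$ by $U(L)=\bar\sigma$. We assume throughout that
$$\eta_s:=\nu^{-1}\int_0^Lg(U(z))\,dz>0 .$$
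In Wu's model this is his condition $\bar\sigma>\sigma_*$. The flat equilibrium is $\rho_s=\eta_s+L$, with $\sigma_s(y)=U((|y|-\eta_s)_+)$ and pressure $p_s$.

### 1.2 Previous results

To my knowledge the best stability theorem for (1.1) is [W1, Theorem 1.2]. For $d=1$ and $2\pi$-periodic data it gives a number $\gamma_*>0$ with two properties. If $\gamma>\gamma_*$, data close to $\rho_s$ in $h^{4+\alpha}$ converge exponentially. If $\gamma<\gamma_*$, then $\rho_s$ is unstable. Wu [W2] also constructed non-flat stationary branches.

Cui [C2] proved the analogous local theorem for necrotic spheroids, and Cui and Escher [CE] treated non-necrotic layers. Both [W1] and [C2] use the Nash–Moser theorem to control a necrotic interface close to the equilibrium one, and neither treats the threshold value of $\gamma$. The large-data results for necrotic tumors that I know of, including those describing the onset of necrosis, assume radial symmetry [C1, SHW]. Zhao and Shi [ZS] showed that the bifurcations in a related two-dimensional model are pitchforks.

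For the underlying one-phase flow with surface tension, local well-posedness is known in subcritical Sobolev spaces [N]; see [DK] for global results. Chen, Hu and Nguyen [CHN] reached Lipschitz data for the two-dimensional two-phase problem with equal viscosities.

### 1.3 New results

For $k\ge0$ let $\phi_k$ solve
$$\phi_k''=(k^2+f'(\sigma_s))\phi_k\ \text{ on }(\eta_s,\rho_s),\qquad \phi_k(\eta_s)=0,\quad \phi_k(\rho_s)=\sigma_s'(\rho_s).$$
Set $\Theta_k=\phi_k/\sigma_s'$ and $c_k(y)=\cosh ky/\cosh k\rho_s$. Let
$$dm=(g(\hat\sigma)+\nu)\,\delta_{\eta_s}+g'(\sigma_s)\sigma_s'\,dy$$
be the derivative of $g_0(\sigma_s)$, a measure on $[\eta_s,\rho_s]$. Define
$$B(k)=g(\bar\sigma)-\int c_k\Theta_k\,dm,\qquad \lambda(k)=\gamma k^3\tanh k\rho_s-B(k).\tag{1.2}$$

Let $P\subset\mathbb R^d$ be a discrete group of periods. The choice $P=\{0\}$ means that **no periodicity is imposed**. With $P^*=\{\xi:\xi\cdot P\subset2\pi\mathbb Z\}$, put
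$$\gamma_P=\max_{\xi\in P^*\setminus\{0\}}\frac{B(|\xi|)}{|\xi|^3\tanh|\xi|\rho_s},\qquad \omega_P=\min_{\xi\in P^*}\lambda(|\xi|).$$
By Lemma 8, $0<\gamma_P<\infty$, and $\omega_P>0$ exactly when $\gamma>\gamma_P$.

Fix $\alpha\in(0,1)$. On $\mathbb R^d$ write
$$\|u\|_{j+\alpha}=\sum_{i\le j}\|\nabla^iu\|_\infty+[\nabla^ju]_\alpha,\qquad \|u\|_{s,\ell}=\|u(\ell\,\cdot)\|_s,\qquad \ell(t)=\min(1,t^{1/3}).$$
A solution with $\inf\rho(t)>0$ is called *admissible* if:

- it is continuous in $L^\infty$ for $t\ge0$;
- it is continuous in $C^{3+\alpha}$ and $C^1$ in $C^\alpha$ for $t>0$;
- $\|\nabla\rho(t)\|_{2+\alpha,\ell(t)}\le\delta_0$, where $\delta_0=\delta_0(d,\alpha,\gamma)$ is fixed in Proposition 5.

We call $\rho_s$ *unstable* if there are $\delta>0$ and smooth data, tending to $\rho_s$ in every $C^j$, whose admissible solutions each reach $\|\rho(t)-\rho_s\|_\infty\ge\delta$.

**Theorem 1.** *(i) Let $\gamma>\gamma_P$, and let $0<a<\rho_s<b<\infty$ be arbitrary. There is $\varepsilon>0$ such that every $P$-periodic Lipschitz function $\rho_0$ with*
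$$a\le\rho_0\le b,\qquad\|\nabla\rho_0\|_\infty\le\varepsilon$$
*generates a unique global admissible solution. For each $\omega<\omega_P$ there is $C$, independent of $\rho_0$, such that*
$$\|\rho(t)-\rho_s\|_\infty+\|\nabla\rho(t)\|_{2+\alpha,\ell(t)}\le Ce^{-\omega t}\|\rho_0-\rho_s\|_{W^{1,\infty}}\qquad(t>0).\tag{1.3}$$
*This estimate fails for every $\omega>\omega_P$.*

*For large $t$ the necrotic set has the form $\{|y|\le\eta(t,x)\}$. For $\omega<\omega_P$, both $\rho-\rho_s$ and $\eta-\eta_s$ are $O(e^{-\omega t})$ in every $C^j$. Moreover there are diffeomorphisms $\Psi_t:D_{\rho_s}\to D_{\rho(t)}$ with $\sigma\circ\Psi_t=\sigma_s$, such that $\Psi_t-\mathrm{id}$, $p\circ\Psi_t-p_s$ and all their $x$-derivatives are $O(e^{-\omega t})$ in $C^{1+\alpha}$.*

*(ii) If $0<\gamma<\gamma_P$, then $\rho_s$ is unstable under $P$-periodic perturbations.*

**Theorem 2.** *Let $d\ge2$ and $\gamma_c:=\gamma_{\{0\}}$. Assume that $f$ is concave and $g(\hat\sigma)+\nu\ge0$.*

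*(i) At $\gamma=\gamma_c$ the equilibrium is unstable. Hence, without imposed periodicity, it is stable if and only if $\gamma>\gamma_c$.*

*(ii) For every $\gamma\ne\gamma_c$ close to $\gamma_c$ there is a non-flat, hexagonally periodic equilibrium with $\|\rho-\rho_s\|_{3+\alpha}\le C|\gamma-\gamma_c|$. So the slope condition in Theorem 1 cannot be removed: for $P=\{0\}$, necessarily $\varepsilon=O(\gamma-\gamma_c)$ as $\gamma\downarrow\gamma_c$.*

In Wu's model, the hypothesis of Theorem 2 on $f$ and $g$ is just $\nu\ge\mu(\tilde\sigma-\hat\sigma)$. It says that $g_0$ is nondecreasing. In that model, with $\tilde k=\sqrt{1+k^2}$, the function $\phi_k$ is a multiple of $\sinh\tilde k(y-\eta_s)$, and integration gives
$$B(k)=\mu(\bar\sigma-\tilde\sigma)-\mu\hat\sigma\sinh L\,\big(\tilde k\coth\tilde kL-k\tanh k\rho_s\big)+(\mu\tilde\sigma-\nu)\frac{\tilde k\sinh L\cosh k\eta_s}{\sinh\tilde kL\,\cosh k\rho_s}.$$
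Thus $\lambda$ agrees with [W1, (4.16)], and $\gamma_{2\pi\mathbb Z}=\gamma_*$.

Theorem 1 therefore recovers Wu's dichotomy and strengthens it even in his own setting. The data need not be close to $\rho_s$ and may have corners. They may also have no necrotic region, as happens when $\sup\rho_0<L$, and the solution is then followed through the onset of necrosis. I do not decide the case $\gamma=\gamma_P$ outside the setting of Theorem 2.

There are three main ingredients. Lemma 1 controls the pressure with no information on the necrotic interface. Proposition 7 replaces Nash–Moser by the ordinary implicit function theorem. Lemma 12 determines the sign of the quadratic resonance coefficient. I also use several known devices: time-weighted critical norms (as in [CHN]), level sets as coordinates (in the spirit of [KN]), Angenent's parameter trick [A], and hexagonal resonance (see [GSS]).

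## 2. Elliptic estimates

Write $\langle x\rangle=\sqrt{1+|x|^2}$. In the slab $|y|<b$, the function
$$\Upsilon=\langle x-x_0\rangle+\tfrac d2(b^2-y^2)$$
is superharmonic and tends to infinity with $|x|$. So the maximum principle holds for bounded subharmonic functions on open subsets of the slab.

If $v(x,z)=u(x,r(x)+z)$, then $\Delta u$ becomes $\operatorname{div}(A_r\nabla v)$, and $(-\nabla r,1)\cdot\nabla u$ becomes $(A_r\nabla v)\cdot e_z$, where
$$A_r=\begin{pmatrix}I&-\nabla r\\-\nabla r^T&1+|\nabla r|^2\end{pmatrix}.$$
Let $\Pi_j=\{|x|<j,\ -j<z<0\}$. Suppose $\|\nabla r\|_\alpha\le1$ and $\operatorname{div}(A_r\nabla v)=\operatorname{div}J+J_0$. The boundary Schauder estimate [GT, §8.11] states that for $j\le3$,
$$\|v\|_{C^{1+\alpha}(\Pi_j)}\le C\big(\|v\|_{L^\infty}+\|J\|_{C^\alpha}+\|J_0\|_{L^\infty}+\|v(\cdot,0)\|_{C^{1+\alpha}}\big),\tag{2.1}$$
with the norms on the right taken over $\Pi_{j+1}$ or its top. If also $r\ge4$ and $u$ is even in $y$, then (2.1) and the interior gradient estimate give
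$$\|\nabla u\|_{L^\infty(D_r)}+\|v\|_{C^{1+\alpha}(\mathbb R^d\times[-3,0])}\le C\big(\|u\|_\infty+\|\Delta u\|_\infty+\|v(\cdot,0)\|_{1+\alpha}\big).\tag{2.2}$$
These constants depend only on $d$ and $\alpha$.

**Lemma 1.** *There is a constant $K>0$ with the following property. If $\Delta\sigma_i=f_0(\sigma_i)$ and $-\Delta q_i=g_0(\sigma_i)$ in an open set, $i=1,2$, then $|\sigma_1-\sigma_2|$ and*
$$W=K|\sigma_1-\sigma_2|+|q_1-q_2|$$
*are subharmonic.*

*Proof.* Take $K=\max\{\max g'/\min f',\ (\nu+\max|g|)/f(\hat\sigma)\}$. Considering separately the case where one argument equals $\hat\sigma$, we get
$$|g_0(s)-g_0(s')|\le K|f_0(s)-f_0(s')|.$$
Kato's inequality [K] says that $\Delta|u|\ge\operatorname{sgn}(u)\Delta u$ in distributions when $u,\Delta u\in L^1_{\rm loc}$. Since $f_0$ is increasing, it gives
$$\Delta|\sigma_1-\sigma_2|\ge|f_0(\sigma_1)-f_0(\sigma_2)|,\qquad \Delta|q_1-q_2|\ge-K|f_0(\sigma_1)-f_0(\sigma_2)|.\qquad\square$$

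Let $\rho\in C^{1+\alpha}$ with $\inf\rho>0$. The nutrient $\sigma$ exists by the usual penalization. Replace $f_0$ by nondecreasing Lipschitz functions that vanish at $\hat\sigma$ and equal $f$ on $[\hat\sigma+1/j,\bar\sigma]$, and use the sub- and supersolutions $\hat\sigma$ and $\bar\sigma$. Then pass to the limit by elliptic estimates, noting that $\Delta\sigma=0$ a.e. on $\{\sigma=\hat\sigma\}$. The solution is unique by Lemma 1.

Let $q$ be the bounded solution of $-\Delta q=g_0(\sigma)$ with $q=0$ on $\partial D_\rho$. Put $F(\rho)=-(-\nabla\rho,1)\cdot\nabla q|_{y=\rho}$. Put $G(\rho)\varphi=(-\nabla\rho,1)\cdot\nabla u|_{y=\rho}$, where $u$ is bounded and harmonic in $D_\rho$ with $u(x,\pm\rho(x))=\varphi(x)$. Then
$$\Phi(\rho)=-\gamma G(\rho)\kappa(\rho)+F(\rho).$$
For a constant $H>0$ write $V(H)=F(H)$.

**Lemma 2.** *Given $0<a<b$, there are $\ell_0\in(0,1]$ and $C$ as follows. Let $\ell\le\ell_0$, and let $\rho,\rho_1,\rho_2$ take values in $[a,b]$ and have gradients of $\|\cdot\|_{\alpha,\ell}$-norm at most $1$. Then*
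$$\|F(\rho)\|_{\alpha,\ell}\le C\ell^{-1},\tag{2.3}$$
$$\|F(\rho_1)-F(\rho_2)\|_{\alpha,\ell}\le C\ell^{-2}\|\rho_1-\rho_2\|_{1+\alpha,\ell},\tag{2.4}$$
$$\|F(\rho)-V\circ\rho\|_\infty\le C\ell^{-2}\|\nabla\rho\|_{\alpha,\ell}.\tag{2.5}$$

*Proof.* Comparison with multiples of $b^2-y^2$ gives $|q|\le C$. The domains satisfy a uniform exterior cone condition, and $\sigma$ and $\Delta\sigma$ are uniformly bounded. So $\sigma$ is uniformly Hölder continuous at the boundary [GT, Theorem 8.27]. Hence there is $c=c(a,b)>0$ such that $\sigma>\hat\sigma$ wherever $\rho(x)-|y|\le c$.

Take $\ell_0=\min(1,a/4,c/4)$. Apply (2.2) to $\sigma(\ell\,\cdot)$ and $q(\ell\,\cdot)$, with $r=\rho(\ell\,\cdot)/\ell$. This gives (2.3) and
$$|\nabla\sigma|+|\nabla q|\le C/\ell.\tag{2.6}$$

Fix $x_0$ and put
$$E_0=\sup_x\frac{|\rho_1-\rho_2|(x)}{\langle x-x_0\rangle},\qquad E_1=\|(\nabla\rho_1-\nabla\rho_2)(x_0+\ell\,\cdot)\|_{C^\alpha(\{|x|<2\})}.$$
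By (2.6) and the boundary conditions, $W\le C\ell^{-1}E_0\langle x-x_0\rangle$ on the boundary of $D_{\rho_1}\cap D_{\rho_2}$. By Lemma 1, $W\le C\ell^{-1}E_0\Upsilon$ inside.

Set $v_i(x,z)=q_i(x_0+\ell x,\ \rho_i(x_0+\ell x)+\ell z)$, and define $s_i$ from $\sigma_i$ in the same way. To compare $i=1$ with $i=2$, use the bound for $W$ at the lower of the two evaluation points, and (2.6) between them. This gives
$$|v_1-v_2|+|s_1-s_2|\le C\ell^{-1}E_0\quad\text{on }\Pi_2.$$
On $\Pi_2$ we have $s_i>\hat\sigma$. Therefore, with $A_i$ the corresponding matrices,
$$\operatorname{div}(A_1\nabla(v_1-v_2))=\operatorname{div}((A_2-A_1)\nabla v_2)-\ell^2(g(s_1)-g(s_2)).$$
Here $\|A_1-A_2\|_{C^\alpha}\le CE_1$ and $\|v_2\|_{C^{1+\alpha}}\le C$. Also $F(\rho_i)(x_0+\ell x)=-\ell^{-1}(A_i\nabla v_i)(x,0)\cdot e_z$. So (2.1) yields
$$\|(F(\rho_1)-F(\rho_2))(x_0+\ell\,\cdot)\|_{C^\alpha(\{|x|<1\})}\le C(\ell^{-2}E_0+\ell^{-1}E_1).$$
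Taking the supremum over $x_0$ gives (2.4). Taking $\rho_1=\rho$ and $\rho_2\equiv\rho(x_0)$ gives (2.5). $\square$

Let $|D|=(-\Delta_x)^{1/2}$ and $\mathcal N(\rho)=\gamma|D|^3\rho-\gamma G(\rho)\kappa(\rho)$.

**Lemma 3.** *For each $\vartheta>0$ there are $\delta\in(0,1]$ and $H\ge4$, depending only on $\vartheta,d,\alpha,\gamma$, as follows. If $\rho_1,\rho_2\in C^{3+\alpha}$ satisfy $\rho_i\ge H\ell$ and $\|\nabla\rho_i\|_{2+\alpha,\ell}\le\delta$, then*
$$\ell^2\|\mathcal N(\rho_1)\|_{\alpha,\ell}\le\vartheta\|\nabla\rho_1\|_{2+\alpha,\ell},\qquad
\ell^2\|\mathcal N(\rho_1)-\mathcal N(\rho_2)\|_{\alpha,\ell}\le\vartheta\ell^{-1}\|\rho_1-\rho_2\|_{3+\alpha,\ell}.$$

*Proof.* For $r=\rho(\ell\,\cdot)/\ell$ we have $\mathcal N(\rho)(\ell x)=\ell^{-2}\mathcal N(r)(x)$, so we may take $\ell=1$. We claim that
$$\|G(r)\varphi\|_\alpha\le C\|\varphi\|_{1+\alpha},\qquad \|(G(r_1)-G(r_2))\varphi\|_\alpha\le C\|r_1-r_2\|_{1+\alpha}\|\varphi\|_{1+\alpha},\tag{2.7}$$
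$$\|(G(r)-|D|)\varphi\|_\alpha\le o(1)\|\varphi\|_{1+\alpha}\qquad(\delta\to0,\ H\to\infty).\tag{2.8}$$

Normalize $\|\varphi\|_{1+\alpha}=1$. The first bound follows from (2.2) and $|u|\le1$.

By (2.2), $|u_1-u_2|\le C\|r_1-r_2\|_\infty$ on the boundary of $D_{r_1}\cap D_{r_2}$, and hence inside. The flattened functions then satisfy the same bound on $-2<z<0$. Applying (2.1) to their difference, as in Lemma 2, proves the second bound.

For (2.8), let $v$ be the flattened $u$ and let $v^0$ be the Poisson extension of $\varphi$ to $z<0$. Then $w=v-v^0$ vanishes at $z=0$ and satisfies $\Delta w=\operatorname{div}((I-A_r)\nabla v)$. By (2.1) and translation invariance, it suffices to show that $\sup_{\Pi_2}|w|\to0$ uniformly in $r$ and $\varphi$. Consider any sequence with $\delta\to0$ and $H\to\infty$. The functions $w$ are uniformly bounded and Lipschitz on $-H<z\le0$, and $(I-A_r)\nabla v\to0$ uniformly. So every locally uniform subsequential limit is a bounded harmonic function on the half-space with zero boundary values, hence zero. This proves (2.8).

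Finally, $\tilde\kappa(r):=\kappa(r)+\Delta r=\sum a_{ij}(\nabla r)\partial_{ij}r$, with $a_{ij}$ smooth and $a_{ij}(0)=0$. The lemma follows from (2.7), (2.8) and the identities
$$\gamma^{-1}\mathcal N(r)=(G(r)-|D|)\Delta r-G(r)\tilde\kappa(r),$$
$$
\begin{aligned}
\gamma^{-1}(\mathcal N(r_1)-\mathcal N(r_2))={}&(G(r_1)-|D|)\Delta(r_1-r_2)-G(r_1)(\tilde\kappa(r_1)-\tilde\kappa(r_2))\\
&-(G(r_1)-G(r_2))\kappa(r_2).\qquad\square
\end{aligned}
$$

## 3. Solutions with small slope

Let $S(t)=e^{-\gamma t|D|^3}$. Its kernel is self-similar at scale $t^{1/3}$. At $t=1$ the kernel and all its derivatives are $O(\langle x\rangle^{-d-3})$.

Let $\Delta_j$, $j\ge0$, be inhomogeneous Littlewood–Paley projections. We use two standard facts (cf. [BCD, Chapter 2]). First, $\|u\|_s\simeq\sup_j2^{js}\|\Delta_ju\|_\infty$ for non-integer $s>0$. Second,
$$\|S(t)\Delta_ju\|_\infty\le Ce^{-c8^jt}\|\Delta_ju\|_\infty\qquad(j\ge1),\tag{3.1}$$
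which follows by rescaling to a fixed annulus and integrating by parts in the kernel.

For $\tau\le1$ let $\mathcal X$ and $\mathcal Y$ be the Banach spaces of continuous maps from $(0,\tau]$ to $C^{3+\alpha}$ and to $C^\alpha$, with norms
$$\|w\|_{\mathcal X}=\sup_t\ell(t)^{-1}\|w(t)\|_{3+\alpha,\ell(t)},\qquad \|N\|_{\mathcal Y}=\sup_t\ell(t)^2\|N(t)\|_{\alpha,\ell(t)}.$$
Put $\mathcal IN(t)=\int_0^tS(t-s)N(s)\,ds$.

**Lemma 4.** *There is $C_*=C_*(d,\alpha,\gamma)$ such that $\|\mathcal IN\|_{\mathcal X}\le C_*\|N\|_{\mathcal Y}$ and, for $0<t\le1$,*
$$\ell(t)^{-1}\|S(t)\rho_0-\rho_0\|_\infty+\|\nabla S(t)\rho_0\|_{2+\alpha,\ell(t)}\le C_*\|\nabla\rho_0\|_\infty.$$

*Proof.* By scaling it suffices to estimate at $t=1$. The second bound follows from the decay of the kernel.

For the first, let $\|N\|_{\mathcal Y}=1$. For $s<1/2$ we have $\|S(1-s)N(s)\|_{3+\alpha}\le C\|N(s)\|_\infty\le Cs^{-2/3}$, which is integrable. For $s\ge1/2$ we have $\|\Delta_jN(s)\|_\infty\le C2^{-j\alpha}$, and integrating (3.1) in time gains the factor $8^{-j}$.

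To prove continuity at $t_0>0$, split $N$ by a time cutoff equal to one near $t_0$. The localized part is uniformly continuous in $C^\alpha$, so we can apply the estimate to its time differences. The other part contributes a function that is smooth near $t_0$. $\square$

**Proposition 5.** *There is $\delta_0=\delta_0(d,\alpha,\gamma)>0$ for which the following holds. Admissible solutions are determined by their initial values. Given $0<a<b$, there are $\tau\in(0,1]$ and $C$ such that every $\rho_0$ with $a\le\rho_0\le b$ and $\epsilon:=\|\nabla\rho_0\|_\infty\le\delta_0/(2C_*)$ has an admissible solution on $[0,\tau]$. It satisfies $a/2\le\rho\le2b$ and*
$$\|\nabla\rho(t)\|_{2+\alpha,\ell(t)}\le2C_*\epsilon,\qquad\|\rho_t-V\circ\rho\|_\infty\le C\epsilon\,t^{-2/3}.\tag{3.2}$$

*Proof.* Take $\delta_0$ and $H$ from Lemma 3 with $\vartheta=1/(4C_*)$. We seek $\rho=S(t)\rho_0+w$ with
$$w=\mathcal I(\mathcal N(\rho)+F(\rho)),\qquad\|w\|_{\mathcal X}\le\delta_0/2.$$
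In this ball, $\|\nabla\rho\|_{2+\alpha,\ell(t)}\le\delta_0$ and $|\rho-\rho_0|\le\delta_0\ell(t)$. For small $\tau$ we therefore have $a/2\le\rho\le2b$, and Lemmas 2 and 3 apply with $\ell=\ell(t)$.

The right-hand side then has norm at most $\delta_0/4+C\tau^{1/3}$ and Lipschitz constant at most $1/4+C\tau^{1/3}$. For small $\tau$ it is a contraction of the ball, and its fixed point gives an admissible solution.

Two admissible solutions with the same initial value satisfy Duhamel's formula with nonlinearities in $\mathcal Y$ for a short time. Their difference therefore lies in $\mathcal X$, and it vanishes by the same Lipschitz estimate. Since $\|\cdot\|_{s,\ell}$ increases with $\ell$, admissibility is preserved when a solution is restarted at a later time. So uniqueness propagates.

Let $M=\sup_t\|\nabla\rho(t)\|_{2+\alpha,\ell(t)}$. The map $F$ commutes with translations. By (2.4), the spatial difference quotients of $F(\rho)$ have $\mathcal Y$-norm at most $CM$. Lemma 4 then gives $\|\nabla\mathcal IF(\rho)(t)\|_{2+\alpha,\ell(t)}\le CM\ell(t)$. Hence
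$$M\le C_*\epsilon+M/4+C\tau^{1/3}M,$$
which is the first bound in (3.2) for small $\tau$. The second follows from (2.5) and the rescaled form of (2.7), which gives $\|G(\rho)\kappa(\rho)\|_\infty\le C\ell^{-2}M$. $\square$

We next determine the flat dynamics. Let $\sigma_H$ be the nutrient for $\rho\equiv H$, so that $V(H)=\int_0^Hg_0(\sigma_H)\,dy$. By (2.4), $V$ is locally Lipschitz on $(0,\infty)$.

For $H\ge L$ we have $\sigma_H=U((|y|-H+L)_+)$, so $V(H)=\nu(\rho_s-H)$.

For $H<L$, the function $u(s)=\sigma_H(Hs)$ satisfies $u''\le L^2f_0(u)$ on $(-1,1)$. By comparison, $u(s)\ge U(L|s|)$, which exceeds $\hat\sigma$ for $s\ne0$. As $g$ is nondecreasing, $V(H)/H\ge V(L)/L>0$.

Consequently the flow $Y_t$ of $H'=V(H)$ moves every $H>0$ monotonically to $\rho_s$, uniformly on compact sets.

**Proposition 6.** *Let $0<a<\rho_s<b$ and $T<\infty$. If $a\le\rho_0\le b$ and $\epsilon=\|\nabla\rho_0\|_\infty$ is small enough in terms of $a,b,T$, the admissible solution exists on $[0,T]$, and there*
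$$\|\rho(t)-Y_t\circ\rho_0\|_\infty+\|\nabla\rho(t)\|_{2+\alpha,\ell(t)}\le C(a,b,T)\,\epsilon.$$

*Proof.* Take $\tau$ from Proposition 5 for the range $[a/2,2b]$, and restart at the times $j\tau/2$. Overlapping pieces agree by uniqueness. Each restart multiplies the bound on the slope by at most $2C_*$. Every $t\ge\tau/2$ lies in the second half of some piece.

So, as long as the construction continues and $t\le T$, (3.2) gives the gradient bound and $\|\rho_t-V\circ\rho\|_\infty\le C\epsilon\,\ell(t)^{-2}$. The last function is integrable on $(0,T)$. Gronwall's inequality at each $x$ gives $|\rho-Y_t\circ\rho_0|\le C\epsilon$.

Since $Y_t$ preserves $[a,b]$, for small $\epsilon$ the hypotheses of Proposition 5 hold at each of the finitely many restarts. $\square$

## 4. The equation near the equilibrium

Write $\rho=\rho_s+h$ and $\mathbb L=\mathbb R^d\times[\eta_s,\rho_s]$. On $[\eta_s,\rho_s]$ we have $\sigma_s'''=f'(\sigma_s)\sigma_s'$. The only zero of $\sigma_s'$ there is a simple one at $\eta_s$.

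### 4.1 Analyticity

**Proposition 7.** *The map $h\mapsto\Phi(\rho_s+h)$ is analytic from a neighborhood of $0$ in $C^{3+\alpha}$ to $C^\alpha$. For such $h$ there is a diffeomorphism $\Psi(x,y)=(x,y+\theta(x,y))$ of $D_{\rho_s}$ onto $D_\rho$ with $\sigma\circ\Psi=\sigma_s$. The maps $h\mapsto\theta$ and $h\mapsto p\circ\Psi$ are analytic into $C^{1+\alpha}(\overline{D_{\rho_s}})$ and commute with Euclidean motions in $x$.*

*Proof.* We first construct $\theta$ on $\mathbb L$. Let $Z$ be the last component of $\Psi^{-1}$. The equation $\Delta\sigma=f(\sigma)$ for $\sigma=\sigma_s(Z)$ reads $\sigma_s'\Delta Z+\sigma_s''(|\nabla Z|^2-1)=0$. Differentiating $y=Z+\theta(x,Z)$ turns it into
$$\sigma_s'\Big[\Delta_x\theta-\frac{2\nabla_x\theta\cdot\nabla_x\theta_y}{1+\theta_y}+\frac{1+|\nabla_x\theta|^2}{(1+\theta_y)^2}\theta_{yy}\Big]+\sigma_s''\Big[1+\theta_y-\frac{1+|\nabla_x\theta|^2}{1+\theta_y}\Big]=0.\tag{4.1}$$
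The boundary condition is $\theta(\cdot,\rho_s)=h$.

We solve this in the Banach space
$$\mathcal E=\{\phi/\sigma_s':\ \phi\in C^{2+\alpha}(\mathbb L),\ \phi(\cdot,\eta_s)=0\},\qquad\|\theta\|_{\mathcal E}=\|\sigma_s'\theta\|_{C^{2+\alpha}}.$$
The identity $\phi/(y-\eta_s)=\int_0^1\phi_y(x,\eta_s+t(y-\eta_s))\,dt$ shows that $\mathcal E$ embeds in $C^{1+\alpha}(\mathbb L)$. By Leibniz' rule, $\theta\mapsto\sigma_s'\nabla^2\theta$ is then bounded from $\mathcal E$ to $C^\alpha(\mathbb L)$.

Thus the left side of (4.1), paired with the trace at $y=\rho_s$, is analytic near $0$ as a map $\mathcal E\to C^\alpha(\mathbb L)\times C^{2+\alpha}(\mathbb R^d)$. Its derivative at $0$ is
$$\theta\mapsto\big(\sigma_s'\Delta\theta+2\sigma_s''\theta_y,\ \theta|_{y=\rho_s}\big)=\big((\Delta-f'(\sigma_s))(\sigma_s'\theta),\ \theta|_{y=\rho_s}\big).\tag{4.2}$$
This is the Dirichlet problem on a slab for $\phi=\sigma_s'\theta$. Since $f'>0$, it is an isomorphism by the maximum principle and Schauder theory. The analytic implicit function theorem gives $\theta=\theta(h)$.

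Extend $\theta$ to an odd $C^{1+\alpha}$ function on $|y|\le\rho_s$ by a fixed linear extension operator in $y$. For small $h$, $\Psi$ is a diffeomorphism. The function $\sigma_s\circ\Psi^{-1}$ is $C^1$. Its second derivatives are bounded on each side of the graphs $|y|=\eta_s+\theta(x,\eta_s)$, because $\sigma_s'\nabla^2\theta$ is bounded on $\mathbb L$. It therefore solves the nutrient problem, and equals $\sigma$ by uniqueness.

The function $v=p\circ\Psi$ solves
$$-\operatorname{div}(A^\theta\nabla v)=(1+\theta_y)\,g_0(\sigma_s),\qquad v|_{y=\pm\rho_s}=\gamma\kappa(h),$$
where $A^\theta=(1+\theta_y)(D\Psi)^{-1}(D\Psi)^{-T}$. The matrix is analytic in $h$ with values in $C^\alpha$, and equals $I$ at $h=0$. The source is analytic with values in $L^\infty$.

On a slab, the Dirichlet problem $\Delta v=\operatorname{div}J+J_0$ has a bounded solution operator $C^\alpha\times L^\infty\times C^{1+\alpha}\to C^{1+\alpha}$. This follows from (2.1) and the integrability of the Green function and its gradient. A Neumann series now shows that $v$ is analytic in $h$. So is $\Phi=-(A^\theta\nabla v)\cdot e_y|_{y=\rho_s}$. $\square$

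### 4.2 The linearization

**Lemma 8.** *We have $0<\Theta_k\le1$ and $\Theta_k'\ge0$. The function $B$ is smooth in $k^2$, with $B(0)=-\nu$ and $B(\infty)=g(\bar\sigma)>0$. Moreover*
$$\Lambda:=\lambda(|D|)=\gamma|D|^3-\mathcal K,$$
*where $\mathcal K$ is convolution with a finite measure. The extrema defining $\gamma_P$ and $\omega_P$ are attained, $\gamma_P>0$, and $\omega_P>0$ if and only if $\gamma>\gamma_P$.*

*Proof.* The function $\Theta_k$ is smooth and positive on $[\eta_s,\rho_s]$, and depends smoothly on $k^2$. It satisfies
$$(\sigma_s'^2\Theta_k')'=k^2\sigma_s'^2\Theta_k,\qquad\Theta_k(\rho_s)=1.\tag{4.3}$$
Integrating from $\eta_s$ gives $\Theta_k'\ge0$.

Since $\Theta_0=c_0=1$ and $\int dm=g(\bar\sigma)+\nu$, we get $B(0)=-\nu$. Dominated convergence gives $B(\infty)=g(\bar\sigma)$, which is positive because $\eta_s>0$. The statements on $\gamma_P$ and $\omega_P$ follow, since $P^*$ is closed and unbounded.

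Let $\sum a_\xi e^{i\xi\cdot x}$ be a nonnegative trigonometric polynomial. By the maximum principle for $\Delta-f'(\sigma_s)$, we have $\sum a_\xi\phi_{|\xi|}(y)e^{i\xi\cdot x}\ge0$. So $\xi\mapsto\Theta_{|\xi|}(y)$ is positive definite. The same holds for $c_{|\xi|}(y)$, and hence for the product. Integrate against the positive and negative parts of $m$ and apply Bochner's theorem. It follows that $B(|\xi|)$ is the Fourier transform of a finite measure.

Finally, $|\xi|^3(1-\tanh|\xi|\rho_s)$ is a Schwartz function plus a smooth cutoff times $|\xi|^3$. It therefore has an integrable kernel. $\square$

**Lemma 9.** $D\Phi(\rho_s)=-\Lambda$.

*Proof.* Let $\psi$ be a real periodic function with $-\Delta\psi=k^2\psi$. Let $h$ be small with the same periods, and let $\mathbb M$ denote the mean in $x$. Put $\hat c_k(y)=\int_0^yc_k$. Changing variables by $\Psi$ and integrating by parts gives
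$$\int_0^{\rho}g_0(\sigma)c_k\,dy=g(\bar\sigma)\hat c_k(\rho)-\int\hat c_k(y+\theta)\,dm(y).$$
Green's formula for $p$ and the harmonic function $\psi(x)c_k(y)$ therefore gives the exact identity
$$
\begin{aligned}
\mathbb M\big[\Phi(\rho)\,\psi\,c_k(\rho)\big]={}&\mathbb M\Big[\psi\Big(g(\bar\sigma)\hat c_k(\rho)-\int\hat c_k(y+\theta)\,dm\Big)\Big]\\
&-\gamma\,\mathbb M\big[\kappa(h)\big(\psi\,c_k'(\rho)-c_k(\rho)\nabla h\cdot\nabla\psi\big)\big].
\end{aligned}\tag{4.4}
$$

For $h=s\psi$, (4.2) gives $\theta=s\Theta_k\psi+O(s^2)$ on $\mathbb L$. The terms of order $s$ in (4.4) give
$$\mathbb M[\psi\,D\Phi(\rho_s)\psi]=-\lambda(k)\,\mathbb M[\psi^2].$$
The operator $D\Phi(\rho_s)$ commutes with translations and with $x\mapsto-x$. So it multiplies $\cos(\xi\cdot x)$ and $\sin(\xi\cdot x)$ by the same scalar. This proves the lemma on trigonometric polynomials.

Any $h\in C^{3+\alpha}$ is a locally uniform limit of trigonometric polynomials bounded in $C^{3+\alpha}$: cut off, periodize, and take Fejér means. Both operators pass to such limits in the sense of distributions. For $\Lambda$ this follows from Lemma 8. For $D\Phi(\rho_s)$ it follows from the Arzelà–Ascoli theorem, because the linearized Dirichlet problems for $\sigma_s'\theta$ and $v$ have unique bounded solutions. $\square$

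The equation near the equilibrium is now
$$h_t+\Lambda h=R(h),\tag{4.5}$$
where $R:C^{3+\alpha}\to C^\alpha$ is analytic near $0$, with $R(0)=0$ and $DR(0)=0$.

### 4.3 Linear estimates

**Lemma 10.** *Let $\Sigma\subset\mathbb R^d$ be closed and $\omega<\inf_\Sigma\lambda(|\xi|)$. Suppose $h_0$ and $N(t)$ have Fourier support in $\Sigma$. Then $h=e^{-t\Lambda}h_0+\int_0^te^{-(t-s)\Lambda}N(s)\,ds$ satisfies*
$$\sup_{t\le T}e^{\omega t}\|h(t)\|_{3+\alpha}\le C\Big(\|h_0\|_{3+\alpha}+\sup_{t\le T}e^{\omega t}\|N(t)\|_\alpha\Big),$$
*with $C$ independent of $T$. If $N$ is continuous in $C^\alpha$ for $t>0$, then $h$ is continuous in $C^{3+\alpha}$ for $t>0$. If $\inf_\Sigma\lambda>0$, then $\Lambda:C^{3+\alpha}\to C^\alpha$ is invertible on functions with Fourier support in $\Sigma$.*

*Proof.* We claim that, for $u$ with Fourier support in $\Sigma$,
$$\|e^{-t\Lambda}\Delta_ju\|_\infty\le Ce^{-(\omega+c8^j)t}\|\Delta_ju\|_\infty\qquad(j\ge0).\tag{4.6}$$
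For large $j$ this follows from $e^{-t\Lambda}=S(t)e^{t\mathcal K}$ and (3.1).

For the finitely many other $j$, fix $\omega'$ with $\omega<\omega'<\inf_\Sigma\lambda$. Choose $\chi\in C_c^\infty(\{\xi:\lambda(|\xi|)>\omega'\})$ equal to one near the part of $\Sigma$ seen by these $\Delta_j$. The derivatives of order at most $d+1$ of $\chi e^{-t\lambda}$ are $O((1+t)^{d+1}e^{-\omega't})$. The $L^1$ norm of its kernel obeys the same bound. This proves (4.6) with a small $c>0$.

Integrating (4.6) in time gives the estimate, and also the inverse $\int_0^\infty e^{-t\Lambda}dt$. Continuity follows as in Lemma 4. $\square$

**Lemma 11.** *Fix $T\ge1$. For small $h_0\in C^{3+\alpha}$ the admissible solution exists on $[0,T]$ and depends analytically on $h_0$. It satisfies $\|h(t)\|_{3+\alpha}\le C\|h_0\|_{3+\alpha}$, and $\|h(1)\|_{j+\alpha}\le C_j\|h_0\|_{3+\alpha}$ for every $j$.*

*Proof.* For $z\in\mathbb R^d$ consider the Duhamel form of $h_t+\Lambda h=R(h)+z\cdot\nabla h$. Use Lemma 10 with $\Sigma=\mathbb R^d$, and the implicit function theorem in the space of bounded continuous maps $(0,T]\to C^{3+\alpha}$. This gives a solution $h^z$ that is analytic in $(h_0,z)$ near $0$ and vanishes when $h_0=0$. For $z=0$ it is the admissible solution $h$.

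By Lemma 10, solutions that stay small in $C^{3+\alpha}$ are unique. Hence $h^z(t,x)=h(t,x+tz)$. Differentiating in $z$ at $t=1$ gives the last bound. $\square$

## 5. Proof of Theorem 1

By uniqueness, $P$-periodicity is preserved. Bounded $P$-periodic functions have Fourier support in $P^*$.

**Local decay.** Let $0<\omega<\omega_P$. Apply Lemma 10 with $\Sigma=P^*$, and the contraction principle in the norm $\sup_{t>0}e^{\omega t}\|h(t)\|_{3+\alpha}$. We obtain $\delta_\omega>0$ such that $P$-periodic data with $\|h_0\|_{3+\alpha}\le\delta_\omega$ have a global admissible solution of (4.5) with
$$\|h(t)\|_{3+\alpha}\le Ce^{-\omega t}\|h_0\|_{3+\alpha}.\tag{5.1}$$

**Large amplitudes.** Let $\delta=\delta_{\omega_P/2}$. Choose $T\ge1$ with $|Y_T(H)-\rho_s|\le\delta/2$ for all $H\in[a,b]$. By Proposition 6, for small $\varepsilon$ the solution exists on $[0,T+1]$ and $\|\rho(T)-\rho_s\|_{3+\alpha}\le\delta$.

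Since $|Y_t(H)-\rho_s|\le|H-\rho_s|$, Proposition 6 also bounds the left side of (1.3) by $C\|\rho_0-\rho_s\|_{W^{1,\infty}}$ on $(0,T]$. Applying (5.1) from time $T$ gives global existence, and (1.3) with $\omega=\omega_P/2$.

For a larger $\omega<\omega_P$, the solution enters the ball of radius $\delta_\omega$ by a time independent of $\rho_0$. Then (5.1) applies again.

**Higher norms and the interface.** Lemma 11, applied from time $t-1$, gives the decay of $h$ in every $C^j$. For large $t$, Proposition 7 provides $\Psi_t$ and $\eta=\eta_s+\theta(\cdot,\eta_s)$. The maps in that proposition are analytic and commute with translations. Differentiating them along $z\mapsto h(t,\cdot+z)$ gives the decay of $\theta$, of $p\circ\Psi_t-p_s$, and of all their $x$-derivatives.

**Sharpness of the exponent.** Choose $\xi\in P^*$ with $\lambda(|\xi|)=\omega_P$, and let $h_0=s\cos(\xi\cdot x)$. For each fixed $t$, Lemma 11 gives $h(t)=se^{-\omega_Pt}\cos(\xi\cdot x)+O(s^2)$. Dividing (1.3) by $s$ and letting $s\to0$ gives $e^{-\omega_Pt}\le C'e^{-\omega t}$ for all $t$. Hence $\omega\le\omega_P$.

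**Instability.** Let $\gamma<\gamma_P$. Choose $\xi\in P^*$ with $\lambda(|\xi|)=\omega_P=:-\varpi<0$. Given $0<s<\delta$, define $T_s$ by $se^{\varpi T_s}=\delta$. We seek
$$h=se^{\varpi t}\cos(\xi\cdot x)+w,\qquad w=\int_0^te^{-(t-t')\Lambda}R(h(t'))\,dt',$$
in the set of $P$-periodic $w$ with $\|w(t)\|_{3+\alpha}\le C's^2e^{2\varpi t}$ on $(0,T_s]$.

If $\delta$ is small and $C'\delta\le1$, then $\|R(h)\|_\alpha\le Cs^2e^{2\varpi t}$ on this set, with $C$ independent of $C'$. Apply Lemma 10 with $\omega=-2\varpi$. For a suitable $C'$ the set is mapped into itself, with Lipschitz constant $O(\delta)$.

So for a small $\delta$ independent of $s$, the solution with data $s\cos(\xi\cdot x)$ exists up to time $T_s$. It satisfies $\|h(T_s)\|_\infty\ge\delta-C'\delta^2\ge\delta/2$. $\square$

## 6. Proof of Theorem 2

Let $\gamma=\gamma_c$. Then $\lambda\ge0$, and its zeros form a nonempty compact subset of $(0,\infty)$. Let $k$ be the largest zero, so that
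$$\lambda(k)=\lambda'(k)=0.\tag{6.1}$$
Choose $\xi_1,\xi_2,\xi_3\in\mathbb R^2\subset\mathbb R^d$ of length $k$ with sum zero, and put
$$\psi=\sum_{j=1}^3\cos(\xi_j\cdot x).$$
Then $\mathbb M[\psi^2]=\mathbb M[\psi^3]=3/2$. Integration by parts gives
$$\mathbb M[\psi|\nabla\psi|^2]=\tfrac12k^2\,\mathbb M[\psi^3].\tag{6.2}$$

**Lemma 12.** *There is $Q>0$ such that $\mathbb M[\psi R(s\psi)]/\mathbb M[\psi^2]=\frac12Qs^2+O(s^3)$.*

*Proof.* Write $\Theta=\Theta_k$, $\phi=\phi_k$, $c=c_k$ and $r=k\rho_s$. Primes on these functions denote $y$-derivatives.

*Step 1: a formula for $Q$.* For $h=s\psi$, expand $\theta=s\theta_1+s^2\theta_2+O(s^3)$ in $\mathcal E$. Here $\theta_1=\Theta\psi$ and $\theta_2(\cdot,\rho_s)=0$. Put $\Xi(y)=\mathbb M[\psi\theta_2]/\mathbb M[\psi^3]$.

Since $\lambda(k)=0$, we have $\Phi(\rho_s+s\psi)=R(s\psi)=O(s^2)$. Also $\kappa(s\psi)=sk^2\psi+O(s^3)$. The terms of order $s^2$ in (4.4), together with (6.2), give the stated expansion with
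$$Q=g(\bar\sigma)k\tanh r-\gamma k^4-\int(c'\Theta^2+2c\,\Xi)\,dm.$$
By (6.1), $g(\bar\sigma)=\gamma k^3\tanh r+\int c\Theta\,dm$. Therefore
$$Q=-\gamma k^4\operatorname{sech}^2r+\int\big(k\tanh r\;c\Theta-c'\Theta^2-2c\,\Xi\big)\,dm.\tag{6.3}$$

*Step 2: $\Xi\le0$.* Put $\beta=\sigma_s''/\sigma_s'$. Since $f$ is concave,
$$f'(\sigma_s)\sigma_s'^2=2f'(\sigma_s)\int_{\hat\sigma}^{\sigma_s}f\le2\int_{\hat\sigma}^{\sigma_s}ff'\le f(\sigma_s)^2=\sigma_s''^2.$$
Thus $\beta'\le0$. Equation (4.3) reads $\Theta''+2\beta\Theta'=k^2\Theta$. Differentiating it gives
$$(\sigma_s'^2\Theta'')'=\sigma_s'^2(k^2-2\beta')\Theta'\ge0,$$
so $\Theta''\ge0$.

The quadratic terms of (4.1) give
$$(\Delta-f'(\sigma_s))(\sigma_s'\theta_2)=\partial_y\big(\sigma_s'|\nabla_{x,y}\theta_1|^2\big).$$
Multiply by $\psi$ and take means. By (6.2), the function $u=\sigma_s'\Xi$ satisfies
$$u''-(k^2+f'(\sigma_s))u=\big(\sigma_s'(\Theta'^2+\tfrac12k^2\Theta^2)\big)'\ge0.$$
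It vanishes at $\eta_s$ and $\rho_s$. Hence $u\le0$, and $\Xi\le0$ on $[\eta_s,\rho_s]$ by continuity.

By hypothesis $m\ge0$. Using $\Theta\le1$ and $c'=kc\tanh ky$ in (6.3), we obtain
$$Q\ge kI-\gamma k^4\operatorname{sech}^2r,\qquad I:=\int c\Theta\,(\tanh r-\tanh ky)\,dm.\tag{6.4}$$

*Step 3: a bound for the $k$-derivative.* Let $z=y-\eta_s$. Since $f'>0$, a Wronskian comparison shows that $\phi/\sinh kz$ is nondecreasing. Also $(\phi\,\partial_k\phi'-\phi'\partial_k\phi)'=2k\phi^2$. Therefore
$$\partial_k\frac{\Theta'}\Theta=\partial_k\frac{\phi'}\phi=\frac{2k\int_{\eta_s}^y\phi^2}{\phi(y)^2}\le\frac{\sinh kz\cosh kz-kz}{\sinh^2kz}\le\tanh kz\le\tanh ky.$$
The middle inequality is equivalent to $\sinh kz\le kz\cosh kz$.

Since $c\Theta=1$ at $\rho_s$ for every $k$,
$$
\begin{aligned}
-\partial_k\log(c\Theta)(y)&=\int_y^{\rho_s}\partial_k\Big(k\tanh kt+\frac{\Theta'}{\Theta}(t)\Big)dt\\
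&\le\int_y^{\rho_s}(\sinh2kt+kt)\operatorname{sech}^2kt\,dt\\
&\le\frac{\sinh2r+r}{k}\,(\tanh r-\tanh ky).
\end{aligned}
$$
Multiplying by $c\Theta$ and integrating against $m$ gives $B'(k)\le(\sinh2r+r)I/k$.

*Step 4: conclusion.* The condition $\lambda'(k)=0$ reads
$$B'(k)=\gamma k^2\operatorname{sech}^2r\,\big(\tfrac32\sinh2r+r\big).$$
Combining this with Step 3 and (6.4),
$$Q\ge\gamma k^4\operatorname{sech}^2r\,\Big(\frac{\frac32\sinh2r+r}{\sinh2r+r}-1\Big)=\frac{\gamma k^4\tanh r}{\sinh2r+r}>0.\qquad\square$$

We now work with functions of $(x_1,x_2)$ that have Fourier series on the lattice $\mathbb Z\xi_1+\mathbb Z\xi_2$ and are invariant under rotation by $\pi/3$. The equation preserves this class.

Write $h=\zeta\psi+w$ with $\mathbb M[w\psi]=0$. By the rotation symmetry, $w$ has no frequencies of length $k$. Its frequencies are $0$ or have length at least $\sqrt3k$. On this set $\inf\lambda>0$, because $\lambda(0)=\nu$ and $k$ is the largest zero of $\lambda$.

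**Proof of (i).** Take $h_0=s\psi$ with $s>0$ small. Suppose that $\|h\|_{3+\alpha}\le\delta_1$ on $[0,T]$, where $\delta_1$ is a small fixed constant. Put $\zeta^*(t)=\max_{[0,t]}|\zeta|$.

Lemma 10 with $\omega=0$ gives $\sup_{[0,t]}\|w\|_{3+\alpha}\le C\sup_{[0,t]}\|h\|^2_{3+\alpha}$. Absorbing the term quadratic in $w$, we get $\|w(t)\|_{3+\alpha}\le C\zeta^*(t)^2$. Lemma 12 then yields
$$\zeta'=\tfrac12Q\zeta^2+O((\zeta^*)^3).$$
For small $\delta_1$, this shows that $\zeta'\ge Q\zeta^2/4$ as long as $\zeta>\zeta^*/2$. During that time $\zeta$ increases, so $\zeta=\zeta^*$. By continuity this persists on all of $[0,T]$. Thus
$$\zeta'\ge Q\zeta^2/4,\qquad\|h\|_{3+\alpha}\le C\zeta\le C_2\|h\|_\infty\qquad\text{on }(0,T].\tag{6.5}$$

Let $C_1\ge1$ be the constant of Lemma 11 for the time interval $[0,2]$. Suppose $\|h(n)\|_{3+\alpha}\le\delta_1/C_1$ at every integer time $n$. Then the solution is global and (6.5) holds for all time. This is impossible, since (6.5) forces $\zeta$ to blow up.

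Let $n$ be the first integer at which this bound fails. By Lemma 11 we still have $\|h\|_{3+\alpha}\le\delta_1$ on $[0,n]$. So (6.5) gives $\|h(n)\|_\infty\ge\delta_1/(C_1C_2)$, a bound independent of $s$. This proves instability at $\gamma_c$. The cases $\gamma\ne\gamma_c$ are covered by Theorem 1.

**Proof of (ii).** Let $\gamma$ vary near $\gamma_c$, keeping $k$ and $\psi$ fixed. The map $\Phi$ is affine in $\gamma$. By Lemma 10 and the implicit function theorem, the component of $\Phi(\rho_s+\zeta\psi+w)=0$ orthogonal to $\psi$ has an analytic solution $w=w(\zeta,\gamma)$. Since $\psi$ is an eigenfunction of $\Lambda$ for every $\gamma$, we have $w=O(\zeta^2)$.

After division by $\zeta$, the remaining scalar equation is
$$-(\gamma-\gamma_c)k^3\tanh k\rho_s+\tfrac12Q\zeta+O\big(\zeta^2+|\gamma-\gamma_c||\zeta|\big)=0.$$
Since $Q>0$, the implicit function theorem gives a solution
$$\zeta=\frac{2k^3\tanh k\rho_s}{Q}(\gamma-\gamma_c)+O\big((\gamma-\gamma_c)^2\big).$$
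For $\gamma\ne\gamma_c$ close to $\gamma_c$, this is a non-flat equilibrium of size $O(|\gamma-\gamma_c|)$ in $C^{3+\alpha}$. It takes values in $[a,b]$ and does not converge to $\rho_s$. So for $\gamma>\gamma_c$ its slope exceeds the $\varepsilon$ of Theorem 1. $\square$

## References

[A] S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[CHN] K. Chen, R. Hu, Q.-H. Nguyen, Schauder-type estimates and well-posedness for nonlocal quasilinear evolution equations in fluid dynamics, arXiv:2604.10682.

[C1] S. Cui, Formation of necrotic cores in the growth of tumors: analytic results, Acta Math. Sci. Ser. B 26 (2006).

[C2] S. Cui, Analysis of a free boundary problem modeling the growth of necrotic tumors, arXiv:1902.04066.

[CE] S. Cui, J. Escher, Well-posedness and stability of a multi-dimensional tumor growth model, Arch. Ration. Mech. Anal. 191 (2009).

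[DK] H. Dong, H. Kwon, Global well-posedness of the one-phase Muskat problem with surface tension, arXiv:2604.06545.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[GSS] M. Golubitsky, I. Stewart, D. Schaeffer, *Singularities and Groups in Bifurcation Theory II*, Springer, 1988.

[K] T. Kato, Schrödinger operators with singular potentials, Israel J. Math. 13 (1972).

[KN] D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems, Ann. Scuola Norm. Sup. Pisa 4 (1977).

[N] H. Q. Nguyen, On well-posedness of the Muskat problem with surface tension, Adv. Math. 374 (2020), 107344.

[SHW] H. Song, W. Hu, Z. Wang, Analysis of a nonlinear free-boundary tumor model with angiogenesis and a connection between the nonnecrotic and necrotic phases, arXiv:2008.08770.

[W1] J. Wu, Asymptotic behavior of a free boundary problem for the growth of multi-layer tumors in necrotic phase, arXiv:1802.03112.

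[W2] J. Wu, Bifurcation for a free boundary problem modeling the growth of necrotic multilayered tumors, Discrete Contin. Dyn. Syst. 39 (2019).

[ZS] X. E. Zhao, J. Shi, On determination of the bifurcation type for a free boundary problem modeling tumor growth, arXiv:2502.15065.
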